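\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\St}{\widetilde{S_g}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
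\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Anosov representations beyond the cyclic Barbot slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronstein and Davalo proved that a slice of cyclic $\SL(3,\R)$-Higgs bundles in the Barbot component has Anosov holonomy. We show that every flat connection at distance less than $1/2$ from this slice is Anosov, and that $1/2$ is optimal. This yields a tube of uniform width of non-cyclic Higgs bundles with Anosov holonomy. The tube cannot be enlarged to allow all quadratic differentials. We also prove that the real slices over distinct Riemann surfaces are disjoint, and we settle the case of $E_8$, which is excluded from the generalization by Bronstein, Davalo and Li.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $\Gamma_g$ be the fundamental group of a closed oriented surface $S_g$ of genus $g\geq2$. Hitchin representations $\Gamma_g\to\SL(3,\R)$ are all Anosov \cite{Lab06}. The direct sum of a Fuchsian representation in $\SL(2,\R)$ and of the trivial character is Anosov too, but Barbot showed that this property is lost along some of its deformations \cite{Bar10}. One would like to know how far such a representation can be deformed.

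\medskip

Fix a Riemann surface structure $X$ on $S_g$ and a square root of its canonical bundle $\calK$. The real \emph{Slodowy slice} through these representations consists of the Higgs bundles
\begin{equation}\label{eq:slice}
\calE=\calK^{\frac12}\oplus\calO\oplus\calK^{-\frac12},\qquad
\Phi_{t,\delta,q}=\begin{pmatrix}\delta&t&q\\0&-2\delta&t\\ \tau&0&\delta\end{pmatrix},
\end{equation}
where $\tau$ is the tautological section, $\delta\in H^0(\calK)$, $t\in H^0(\calK^{3/2})$ and $q\in H^0(\calK^2)$. We write $\rho_{t,\delta,q}$ for the holonomy. Bronstein and Davalo proved that $\rho_{t,0,0}$ is Anosov for all $t$ \cite[Theorem 1.1]{BD25}. Comparable results in $\SO(2,3)$ are due to Filip and Zhang \cite{Fil21,Zha24}.

Bronstein, Davalo and Li then extended this theorem to the \emph{restricted} Slodowy slice of the minimal $\mathfrak{sl}_2$-triple, in every complex simple Lie group not of type $E_8$ \cite[Theorem A]{BDL26}. The restriction is that the analogs of $\delta$ and $q$ vanish. In all these works the Higgs bundles are cyclic, so that the harmonic metric splits.

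\medskip

In this paper we leave the cyclic locus. Let $H_t$ and $D_t$ be the harmonic metric and the flat connection of $\Phi_{t,0,0}$, on the real rank $3$ bundle $E_t\subset\calE$. Let $g_t$ be the metric on $X$ in which the length of $v$ is the norm of $\tau(v)$. For a one-form $A$ with values in $\mathrm{End}(E_t)$ set
$$\|A\|_t=\max_{|v|_{g_t}=1}\ \min_{c\in\R}\ \|A(v)-c\,\Id\|,$$
using the operator norm of $H_t$. For comparison, $\Phi+\Phi^*$ has norm $1$ when $t=0$.

\begin{thm}\label{thm:ball}
For all $X$ and $t$, every flat $\SL(3,\R)$-connection $D$ on $E_t$ with $\|D-D_t\|_t<\frac12$ has Anosov holonomy. For every $X$, this becomes false if $\frac12$ is replaced by a larger constant.
\end{thm}

The theorem of Bronstein and Davalo is the case $D=D_t$. A uniform radius does not follow from the openness of the Anosov property, because the slice is not compact. It does not follow from the nestedness estimate of \cite{BD25} either, whose margin is proportional to $1-\max|t|_{g_t}$ and degenerates for large $t$. In terms of Higgs bundles we obtain the following.

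\begin{thm}\label{thm:tube}
There is a universal constant $\epsilon>0$, independent of $g$, $X$ and $t$, such that $\rho_{t,\delta,q}$ is Anosov whenever $|\delta|_{g_t}\leq\epsilon$ and $|q|_{g_t}\leq\epsilon$ on $X$. In particular, for another universal constant $\epsilon'>0$, it is Anosov whenever the hyperbolic norms satisfy pointwise
$$|\delta|^2+|q|\leq\epsilon'\left(1+|t|^{4/3}\right).$$
\end{thm}

Barbot's examples show that $\delta$ must be bounded. On the other hand both $\rho_{t,0,0}$ and $\rho_{0,0,q}$ are always Anosov, and the analogy with the Hitchin section suggests that the same holds for $\rho_{t,0,q}$. This is not so.

\begin{thm}\label{thm:counter}
Let $X$ have genus at least $3$ and let $t\neq0$. There are $c\in\C$ and $q\in H^0(\calK^2)$ such that $\rho_{Rct,0,R^2q}$ is not Anosov for all large real $R$.
\end{thm}

Our method starts from the conics that fiber the flag structures of \cite[Theorem 1.2]{BD25}. Call an equivariant family of conics of $\mathbb{RP}^2$, parametrized by $\St$, \emph{crossing} if two infinitesimally close conics always meet in four real points (Definition \ref{def:crossing}). Theorems \ref{thm:ball} and \ref{thm:tube} come from the fact that this local condition is enough.

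\begin{thm}\label{thm:criterion}
A representation $\Gamma_g\to\SL(3,\R)$ that admits a crossing field of conics is Anosov.
\end{thm}

Bronstein and Davalo leave open whether their slices are disjoint when $X$ varies. The infinitesimal version of this question is known, see \cite{LZ26} and \cite[Theorem D]{BDL26}. By comparing two fields of conics we get the global statement for the real slices.

\begin{thm}\label{thm:disjoint}
The conjugacy class of $\rho_{t,0,0}$ in $\SL(3,\R)$ determines the point $X$ of Teichm\"uller space, the square root $\calK^{1/2}$, and the section $t$ up to sign.
\end{thm}

The union of the slices is therefore a family of dimension $10g-10$ without self-intersections. The sign ambiguity comes from the gauge transformation $\diag(-1,1,-1)$. Finally, by a separate argument, we remove the exception in \cite[Theorem A]{BDL26}.

\begin{thm}\label{thm:E8}
Let $G$ be the complex simple Lie group of type $E_8$. The holonomy of a polystable Higgs bundle in the restricted Slodowy slice of the minimal $\mathfrak{sl}_2$-triple is Anosov with respect to the stabilizer of the highest root line.
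\end{thm}

Some questions remain. We do not compute the constant of Theorem \ref{thm:tube}, we do not prove that the complex slices of \cite[Section 2.2]{BD25} are disjoint, and we do not know whether every non-Hitchin Anosov representation admits a crossing field of conics.

\medskip

In Section \ref{sec:slice} we write Hitchin's equation on the Slodowy slice and describe the conics. We prove the criterion in Section \ref{sec:criterion} and apply it in Section \ref{sec:deform}. Sections \ref{sec:counter}, \ref{sec:disjoint} and \ref{sec:E8} contain the proofs of Theorems \ref{thm:counter}, \ref{thm:disjoint} and \ref{thm:E8}.

\section{The Slodowy slice.}\label{sec:slice}

\subsection{Hitchin's equation.}

The Higgs fields \eqref{eq:slice} are symmetric for the antidiagonal pairing $B$ on $\calE$. They are polystable if $t=0$. They are stable if $t\neq0$, since an invariant line subbundle then maps non-trivially to $\calK^{-1/2}$, and invariant planes are $B$-orthogonal to invariant lines. By the non-Abelian Hodge correspondence there is a metric $H$ compatible with $B$ whose Chern connection satisfies $F_\nabla+[\Phi,\Phi^*]=0$. The connection $D=\nabla+\Phi+\Phi^*$ is flat and preserves the real form defined by $B$ and $H$.

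\medskip

In terms of elementary matrices, let $N=E_{12}-E_{23}$, $Z=\diag(-1,0,1)$ and
$$Y_2=E_{13},\quad Y_1=E_{12}+E_{23},\quad Y_0=\diag(1,-2,1),\quad Y_{-k}=Y_k^T.$$
Given a conformal metric $h^2|dz|^2$ and a smooth section $y$ of $\calK^{1/2}$, let $H$ be the pull-back of the metric $\diag(h^{-1},1,h)$ by the $B$-orthogonal transformation $e^{yN}$. In the gauge $e^{yN}$ we have $Y_k^*=h^{-k}Y_{-k}$ and
\begin{gather*}
\nabla_{\bar z}=\partial_{\bar z}-y_{\bar z}N,\qquad \nabla_z=\partial_z+(\log h)_zZ+h^{-1}\overline{y_{\bar z}}N^T,\\
\Phi=(Y_{-2}-yY_{-1}+a_0Y_0+a_1Y_1+a_2Y_2)\,dz,\\
a_0=\delta-\tfrac12y^2,\qquad a_1=t-3\delta y+\tfrac12y^3,\qquad a_2=q+2ty-3\delta y^2+\tfrac14y^4.
\end{gather*}
Hitchin's equation is equivalent to its components along $Z$ and $N$:
\begin{equation}\label{eq:Hitchin}
\begin{aligned}
(\log h)_{z\bar z}&=h^2+h|y|^2-h^{-1}|a_1|^2-h^{-2}|a_2|^2-h^{-1}|y_{\bar z}|^2,\\
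y_{z\bar z}-(\log h)_zy_{\bar z}&=h^2y-3ha_0\bar y-3a_1\bar a_0+h^{-1}a_2\bar a_1.
\end{aligned}
\end{equation}

If $\delta=q=0$ the harmonic metric $H_t$ is diagonal, so $y=0$. We then write $g_t=h_t^2|dz|^2$ and $\beta=|t|^2_{g_t}=|t|^2h_t^{-3}$, and the equation is $(\log h_t)_{z\bar z}=h_t^2(1-\beta)$. By \cite[Proposition 4.3]{BD25} we have $\beta<1$. Hence the curvature $-4(1-\beta)$ of $g_t$ lies in $[-4,0)$, and $g_0$ has curvature $-4$. With the Ahlfors--Schwarz lemma we get
\begin{equation}\label{eq:lower}
g_t\geq\max\left(g_0,|t|^{4/3}\right).
\end{equation}

\subsection{The conics of the cyclic slice.}

Let $\delta=q=0$. In a unitary frame adapted to the splitting of $\calE$, the real bundle $E_t$ consists of the vectors $(s_1,s_2,\bar s_1)$ with $s_2\in\R$. It is the orthogonal and $\nabla$-parallel sum of the plane $\calP=\{s_2=0\}$ and the line $\calL=\{s_1=0\}$.

Write $\Phi+\Phi^*=V+W$ with $V=\tau+\tau^*$. The map $v\mapsto V(v)$ identifies $TX$ with the traceless symmetric endomorphisms of $\calP$, and $V(v)$ has eigenvalues $\pm|v|_{g_t}$ on $\calP$. This map is parallel \cite[Proposition 4.1]{BD25}. The endomorphism $W(v)$ sends $\calP$ to $\calL$ and $\calL$ to $\calP$.

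\medskip

Consider the Lorentzian form $F=H_t|_\calP\oplus(-H_t|_\calL)$. In a flat trivialization it becomes an equivariant family $(F_x)_{x\in\St}$ of quadratic forms on $\R^3$. Their zero sets are the conics of \cite{BD25}; see also the harmonic map to $G/G^\sigma$ in \cite{BDL26}.

\begin{lem}\label{lem:derivatives}
Let $\Pi$ be the orthogonal projection onto $\calP$ and $\Delta$ the Laplacian of $g_t$. In a basis of $\R^3$ that is orthonormal at $x$, we have at $x$
$$\mathrm dF(v)=-2V(v),\qquad \mathrm d(F^{-1})(v)=2V(v),\qquad \Delta F=\Delta(F^{-1})=8\Pi.$$
\end{lem}

\begin{proof}
A flat section satisfies $\nabla s=-(V+W)s$, and $F(s)=\langle Js,s\rangle$ where $J=2\Pi-\Id$ is parallel. As $JV=VJ=V$ and $JW=-WJ$, the derivative of $F(s)$ is $-2\langle Vs,s\rangle$. Its second derivative along a geodesic is
$$4\langle V^2s,s\rangle+2\langle(VW+WV)s,s\rangle.$$
The matrices $Y_{2}$ and $Y_{1}$ have zero products, as do their transposes. So $(VW+WV)(v)$ changes sign when $v$ is rotated by $\pi/2$, and summing over an orthonormal basis gives $8\Pi$. For flat covectors, replace $V+W$ by its opposite.
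\end{proof}

\section{A criterion for the Anosov property.}\label{sec:criterion}

A representation $\rho:\Gamma_g\to\SL(3,\R)$ is \emph{Anosov} if the ratio of the two largest singular values of $\rho(\gamma)$ grows at least exponentially with the word length of $\gamma$ \cite{KLP17,BPS19}. In that case the eigenvalues of $\rho(\gamma)$ have three distinct moduli for all $\gamma\neq1$.

\medskip

Let $\X$ be the symmetric space of positive definite forms of determinant $1$ on $\R^3$, and $\calQ$ the space of forms of signature $(+,+,-)$ and determinant $-1$. The group acts on both by $g\cdot F=F\circ g^{-1}$. We view $F^{-1}$ as a form on $(\R^3)^*$. The complex conic of $F\in\calQ$ has a real quadratic parametrization by $\mathbb{CP}^1$, which identifies quadratic forms modulo $F$ with binary quartics.

\begin{defn}\label{def:crossing}
A \emph{crossing field of conics} for $\rho$ is a smooth $\rho$-equivariant map $F:\St\to\calQ$ such that, for every non-zero $v\in T_x\St$, the form $\mathrm dF(v)$ vanishes at exactly four points of the conic $C_x=\{F_x=0\}\subset\mathbb{RP}^2$.
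\end{defn}

In this section we fix such a field, a hyperbolic metric on $S_g$, and any smooth equivariant map $H:\St\to\X$. The letters $c,C$ denote positive constants depending only on these data. Since $\mathrm d(F^{-1})(v)$ takes at the covector $F_xs$ the value $-\mathrm dF(v)(s)$, the field $F^{-1}$ is crossing for the dual representation. So every statement below has a dual version. Let
$$\Lambda=\{s\neq0\mid F_x(s)\geq0\ \ \forall x\},\qquad \Lambda^*=\{\sigma\neq0\mid F_x^{-1}(\sigma)\geq0\ \ \forall x\}.$$

\begin{lem}\label{lem:strict}
For all $x$, we have $F_x\geq cH_x$ on $\Lambda$ and $F_x^{-1}\geq cH_x^{-1}$ on $\Lambda^*$.
\end{lem}

\begin{proof}
Let $[s]\in C_x$. If all the quartics $\mathrm dF(v)$, $v\in T_x\St$, vanished at $[s]$, then one with $v\neq0$ would have a multiple root there. So $y\mapsto F_y(s)$ changes sign near $x$, and $s\notin\Lambda$. Thus $F_x>0$ on $\Lambda$. The bound is uniform because $\mathbb P(\Lambda)$ is compact and invariant, and $S_g$ is compact.
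\end{proof}

\subsection{A fibration of the symmetric space.}

Let $\calH_x\subset\X$ be the set of $M$ such that the two positive eigenvalues of $M^{-1}F_x$ are equal. Such an $M$ is determined by the double eigenvalue $\nu>0$ and its eigenplane, which is an arbitrary $F_x$-positive plane. So $\calH_x$ is a closed submanifold diffeomorphic to $\mathbb H^2\times\R$. Fibrations by codimension two submanifolds are used for maximal representations in \cite{Dav24}.

\begin{prop}\label{prop:fibration}
The sets $\calH_x$ are the fibers of a smooth equivariant Lipschitz map $p:\X\to\St$. In particular $H$ is a quasi-isometric embedding and $\rho(\Gamma_g)$ is discrete.
\end{prop}

\begin{proof}
We first check that for every non-real point $[s]$ of the complex conic of $F_x$,
\begin{equation}\label{eq:quartic}
|\mathrm dF(v)(s,s)|\geq c\,|v|\,F_x(s,\bar s).
\end{equation}
In suitable coordinates $F_x=x_2^2-2x_1x_3$ and $s=(\zeta_1^2,\sqrt2\zeta_1\zeta_2,\zeta_2^2)$ with $|\zeta|=1$. Let $r$ be the distance from $[\zeta]$ to $\mathbb{RP}^1$. Then $F_x(s,\bar s)=4\,\mathrm{Im}(\zeta_1\bar\zeta_2)^2$ is comparable to $r^2$. A quartic with four simple real roots has modulus at least a constant times $r$, locally uniformly in the quartic. So \eqref{eq:quartic} follows from the compactness of $T^1S_g$.

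The set $\mathcal Z=\{(x,M)\mid M\in\calH_x\}$ is a closed connected $5$-dimensional submanifold of $\St\times\X$. Along a path in $\mathcal Z$ with velocity $(v,\dot M)$, choose smoothly an isotropic vector $s$ in the complexified eigenplane. Then $F(s,\cdot)=\nu M(s,\cdot)$. Differentiating $F(s,s)=M(s,s)=0$ gives $\mathrm dF(v)(s,s)=\nu\dot M(s,s)$. Hence
$$c|v|\leq\frac{|\dot M(s,s)|}{M(s,\bar s)}\leq\|\dot M\|_M.$$
So the projection $\mathcal Z\to\X$ is a local diffeomorphism whose local inverses are uniformly Lipschitz. As $\mathcal Z$ is complete it is a covering, and thus a diffeomorphism. Its inverse defines $p$. Finally $H$ is Lipschitz and $p\circ H$ is at bounded distance from the identity, which gives the last claim.
\end{proof}

By definition of $p$, if $y=p(M)$ then
\begin{equation}\label{eq:below}
F_y\leq\nu M\quad\text{and}\quad F_y^{-1}\leq\nu^{-1}M^{-1}.
\end{equation}
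The next lemma plays the role of the absence of properly embedded triangles in Benoist's work on divisible convex sets \cite{Ben04}.

\begin{lem}\label{lem:triangle}
There is no basis of $\R^3$ contained in $\Lambda$ whose dual basis is contained in $\Lambda^*$.
\end{lem}

\begin{proof}
Let $M\in\X$ be diagonal in such a basis and $y=p(M)$. By Lemma \ref{lem:strict} and \eqref{eq:below}, $\tr(M^{-1}H_y)\leq3\nu/c$ and $\tr(H_y^{-1}M)\leq3/(c\nu)$. The product of these traces is bounded, so $M$ is at bounded distance from $H_y$. A whole flat thus lies in a bounded neighborhood of $H(\St)$. This gives a quasi-isometric embedding of $\R^2$ into the hyperbolic plane, which is impossible.
\end{proof}

\subsection{Pairs and limits of conics.}

\begin{lem}\label{lem:pairs}
For $x\neq y$, all the common zeros of $F_x$ and $F_y$ in $\mathbb{CP}^2$ are real, and the eigenvalues of $F_x^{-1}F_y$ are real and positive.
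\end{lem}

\begin{proof}
Suppose that $[s]$ is a non-real common zero. Let $\ker m$ be the real plane spanned by the real and imaginary parts of $s$. The two forms are positive definite and proportional on it. So $F_x-\lambda F_y=4mm'$ for some $\lambda>0$ and some linear form $m'$. For large $R$ the form
$$F_x+(Rm-m'/R)^2=\lambda F_y+(Rm+m'/R)^2$$
is positive definite. A multiple of it lies in $\calH_x\cap\calH_y$, contradicting Proposition \ref{prop:fibration}.

The quartic defined by $F_y$ on $C_x$ therefore has only real roots, and $F_y$ is a limit of forms vanishing at four distinct points of $C_x$. In a basis where these points are $[\pm1:1:\pm1]$, such a form and $F_x$ are both diagonal. So the eigenvalues of $F_x^{-1}F_y$ are real. They never vanish and they equal $1$ for $x=y$, so they are positive.
\end{proof}

\begin{lem}\label{lem:limits}
Let $T\neq0$ be a limit of matrices $c_n\rho(\gamma_n)$, with $c_n>0$.
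\begin{enumerate}
\item If for some $w$ we have $F_w\circ T=\sigma\sigma'$ with $\sigma,\sigma'$ non-zero real linear forms, then $\sigma,\sigma'\in\Lambda^*$.
\item If $T=s\otimes\sigma$ has rank one, then $s\in\Lambda$ and $\sigma\in\Lambda^*$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $T$ is singular, so $\gamma_n\to\infty$. We have $F_w\circ T=\lim c_n^2F_{\gamma_n^{-1}w}$. In case (1), Lemma \ref{lem:pairs} shows that for each $x$ the non-zero quartic defined by $\sigma\sigma'$ on $C_x$ has only real roots. So the line $\ker\sigma$ meets $C_x$, which means that $F_x^{-1}(\sigma)\geq0$. The same holds for $\sigma'$.

In case (2), $F_w\circ T=F_w(s)\sigma^2$. If $F_w(s)\neq0$, then $\sigma\in\Lambda^*$ by (1), so $F_x^{-1}(\sigma)>0$. Lemma \ref{lem:pairs} gives $F_w(s)F_x^{-1}(\sigma)=\tr(F_x^{-1}(F_w\circ T))\geq0$, so $F_w(s)>0$. Hence $s\in\Lambda$. By Lemma \ref{lem:strict}, $F_w(s)$ is indeed non-zero.
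\end{proof}

\subsection{Additivity along geodesics.}

For $M,M'\in\X$ let
$$d_1(M,M')=\log\max_{s\neq0}\frac{M'(s)}{M(s)},\qquad d_\X(M,M')=d_1(M,M')+d_1(M',M).$$
Both satisfy the triangle inequality. The distance $d_\X$ is bi-Lipschitz to the Riemannian distance, and Riemannian geodesics are geodesics for it.

\begin{prop}\label{prop:additive}
If $y$ lies on the geodesic segment $[x,z]\subset\St$, then
$$d_1(H_x,H_y)+d_1(H_y,H_z)\leq d_1(H_x,H_z)+C.$$
\end{prop}

\begin{proof}
We claim that $\max H_y/H_x\leq C\max F_y/H_x$ for all $x,y$. Otherwise, by cocompactness, this fails with constants tending to infinity along pairs $(\gamma_nx_n,y_n)$ with $x_n\to x$ and $y_n\to y$. A limit $T$ of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ then satisfies $F_y\circ T\leq0$. Because of the signature of $F_y$, this forces $T=s\otimes\sigma$ with $F_y(s)\leq0$. This contradicts Lemmas \ref{lem:limits} and \ref{lem:strict}.

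Apply the claim and its dual to $y=p(M)$. By \eqref{eq:below},
$$d_1(H_x,H_y)\leq d_1(H_x,M)+\log\nu+C,\qquad d_1(H_y,H_x)\leq d_1(M,H_x)-\log\nu+C.$$
Adding these, we get $d_\X(H_x,H_{p(M)})\leq d_\X(H_x,M)+C$ for all $x$ and $M$.

Let $(M_r)_{0\leq r\leq L}$ be the Riemannian geodesic from $H_x$ to $H_z$, with unit speed for $d_\X$, and let $y_r=p(M_r)$. Then
$$d_\X(H_x,H_{y_r})\leq r+C,\qquad d_\X(H_{y_r},H_z)\leq L-r+C.$$
It follows that $|d_\X(H_x,H_{y_r})-r|\leq C$. So the Lipschitz path $(y_r)$ is a uniform quasi-geodesic, with endpoints near $x$ and $z$. By the Morse lemma each $y\in[x,z]$ is at bounded distance from some $y_r$, whence
$$d_\X(H_x,H_y)+d_\X(H_y,H_z)\leq d_\X(H_x,H_z)+C.$$
The defect in this triangle inequality is the sum of two non-negative defects for $d_1$. Each of them is therefore bounded.
\end{proof}

\subsection{Proof of the criterion.}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
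Let $\mu_1\geq\mu_2\geq\mu_3$ be the logarithms of the eigenvalues of $H_x^{-1}H_z$, and set
$$\alpha(x,z)=\mu_2-\mu_3=2d_1(H_z,H_x)-d_1(H_x,H_z).$$
We have to show that $\alpha(x,z)$ grows linearly with the distance from $x$ to $z$. By Proposition \ref{prop:additive}, $\alpha$ is additive along geodesics up to an error $C_0$. If for some $L$ we have $\alpha\geq C_0+1$ on all segments of length $L$, we conclude by subdividing. So assume that $\alpha(x,z)\leq C_0+1$ for arbitrarily long segments $[x,z]$. We will contradict Lemma \ref{lem:triangle}.

\medskip

\emph{A recurrent singular geodesic.} For such a segment there is a basis where $H_x=\Id$ and $H_z\asymp\diag(e^{2U},e^{-U},e^{-U})$, with $U$ large. Here $\asymp$ means that the ratio of the two forms is uniformly bounded above and below. Let $y\in[x,z]$ and let $\lambda_-\leq\lambda_+$ be the extreme eigenvalues of $H_y$. Proposition \ref{prop:additive}, applied in both directions, gives
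$$c\lambda_+e^{-2U}H_z\leq H_y\leq C\lambda_-e^{U}H_z.$$
Together with $\lambda_-\Id\leq H_y\leq\lambda_+\Id$, this implies $H_y\asymp\diag(\lambda_+,\lambda_-,\lambda_-)$. Let $a_u=\diag(e^{-2u},e^u,e^u)$. Since $\lambda_+$ depends continuously on $y$, the points $a_u\cdot\Id$ with $0\leq u\leq U/2$ stay at bounded distance from $H(\St)$.

So the flow given by right multiplication by $a_u$ on $\rho(\Gamma_g)\backslash\SL(3,\R)$ has arbitrarily long orbit segments in a fixed compact set. It has therefore a non-empty compact invariant set, and hence a recurrent point. After conjugating $\rho$, we obtain $\gamma_n\in\Gamma_g$ with
$$\rho(\gamma_n)=a_{u_n}k_n,\qquad u_n\to+\infty,\quad k_n\to\Id.$$
Thus $e^{-2u_n}\rho(\gamma_n)^{-1}\to e_1\otimes e_1^*$ and $e^{-u_n}\rho(\gamma_n)\to T=\diag(0,1,1)$. By Lemma \ref{lem:limits}, $e_1\in\Lambda$ and $e_1^*\in\Lambda^*$.

\medskip

\emph{A triangle.} Let $\ell$ be the projective line $\mathbb P(\ker e_1^*)$. For $[s]\in\ell$, let $\sigma_s$ be a non-zero linear form vanishing on $e_1$ and $s$. For $w\in\St$ define
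$$I_w=\{[s]\in\ell\mid F_w(s)<0\},\qquad I_w^*=\{[s]\in\ell\mid F_w^{-1}(\sigma_s)<0\}.$$
Since $F_w^{-1}(e_1^*)>0$ and $F_w(e_1)>0$, these are non-empty open arcs, each with two distinct endpoints.

If $[s],[s']$ are the endpoints of $I_w$, then $F_w\circ T$ is a non-zero multiple of $\sigma_s\sigma_{s'}$. By Lemmas \ref{lem:limits} and \ref{lem:strict}, these endpoints lie outside $\overline{I_{w'}^*}$ for every $w'$. The transpose of $T$ is a rescaled limit for the dual representation, so in the same way the endpoints of $I_{w'}^*$ lie outside $\overline{I_w}$. Hence $I_w\cap I_{w'}^*=\emptyset$.

The sets $\bigcup_wI_w$ and $\bigcup_wI_w^*$ are thus disjoint non-empty open subsets of the circle $\ell$. At least two points $[s_2]\neq[s_3]$ belong to neither. Then $(e_1,s_2,s_3)$ is a basis in $\Lambda$ whose dual basis, proportional to $(e_1^*,\sigma_{s_3},\sigma_{s_2})$, lies in $\Lambda^*$. This contradicts Lemma \ref{lem:triangle}.
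\end{proof}

\section{Anosov deformations of the cyclic slice.}\label{sec:deform}

\subsection{Deforming the flat connection.}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Write $D=D_t+A$ and read the form $F$ of Section \ref{sec:slice} in a $D$-flat trivialization. Let $v$ be a unit vector. Parametrize the conic by $s=(\cos\theta,\sin\theta,1)\in\calP\oplus\calL$, in an orthonormal basis where $V(v)=\diag(1,-1,0)$. By Lemma \ref{lem:derivatives}, the derivative of $F$ for the connection $D$ takes the value
$$\mathrm dF(v)(s)=-2\cos2\theta-2F(A(v)s,s).$$
Since $F(s)=0$ and $H_t(s)=2$, the last term has modulus at most $4\|A\|_t<2$. So $\mathrm dF(v)$ changes sign four times on the conic. The field is crossing, and Theorem \ref{thm:criterion} applies.

\medskip

For optimality we use Barbot's deformations \cite{Bar10}. Let $t=0$, let $\omega$ be a closed real one-form, and let $A=\omega\otimes(\frac23\Id_\calP-\frac43\Id_\calL)$. Then $D_0+A$ is flat and $\|A\|_0=\max|\omega|$. Along a closed geodesic $\gamma$ of $g_0$-length $\ell(\gamma)$, the logarithms of the moduli of the eigenvalues of parallel transport are
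$$\pm\ell(\gamma)-\frac23\int_\gamma\omega\quad\text{and}\quad\frac43\int_\gamma\omega.$$
Two of them agree if $\int_\gamma\omega=\ell(\gamma)/2$, and the holonomy is then not Anosov. By the duality between comass and stable norm \cite[Chapter 4]{Gro99}, the infimum of $\max|\omega|$ over a cohomology class equals $\sup_\gamma\int_\gamma\omega/\ell(\gamma)$. So this equality can be achieved with $\max|\omega|$ arbitrarily close to $\frac12$.
\end{proof}

\subsection{Deforming the Higgs field.}

We need to know that the harmonic metric depends on $(\delta,q)$ in a uniform way. All norms are now taken with respect to $g_t$. Let $\square=h_t^{-2}\nabla_z\nabla_{\bar z}$, acting on functions $w$ and on sections $y$ of $\calK^{1/2}$. The linearization of \eqref{eq:Hitchin} at the cyclic solution is
$$L(w,y)=\big(\square w-(2+\beta)w,\ \square y-(1+2\beta)y\big).$$

\begin{lem}\label{lem:linear}
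The operator $L^{-1}:C^0\to C^1$ is bounded by a universal constant.
\end{lem}

\begin{proof}
The operator $\square$ is elliptic, self-adjoint and non-positive, so $L$ is invertible. Let $L(w,y)=(f_1,f_2)$; by density we may assume these data smooth. The maximum principle gives $2|w|\leq\max|f_1|$. Taking into account the curvature of $\calK^{1/2}$,
$$\square|y|^2\geq2\re\langle\square y,y\rangle-(1-\beta)|y|^2\geq|y|^2-2|f_2||y|,$$
so $|y|\leq2\max|f_2|$.

The bound on derivatives follows from interior $W^{2,p}$ estimates, once we have holomorphic coordinates of uniform size in which $\log h_t$ is uniformly bounded in $C^1$. To construct them, let $\kappa\in[-4,0]$ be the curvature of $g_t$. On a unit ball of the universal cover, solve $\Delta\chi=\kappa$ with zero boundary values. The distance $r$ to the center satisfies $\Delta r^2\geq4$, so $0\leq\chi\leq1$. The metric $e^{2\chi}g_t$ is flat. Its exponential map is a holomorphic parametrization by the unit disk, in which $\log h_t=-\chi$ and its Laplacian are bounded. This bounds $\log h_t$ in $C^1$ on a smaller disk.
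\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Set $h=h_te^w$ and $\xi=(w,y)$. The system \eqref{eq:Hitchin} takes the form
$$L\xi=\mathcal N(t,\delta,q,\xi,\nabla\xi).$$
In a unitary frame $\mathcal N$ is a universal smooth function, which vanishes to second order in $(\xi,\nabla\xi)$ when $\delta=q=0$. Recall that $|t|<1$. So on the $C^1$ ball of radius $r\leq1$, the map $\xi\mapsto L^{-1}\mathcal N$ is bounded by $C(\epsilon+r^2)$ and is $C(\epsilon+r)$-Lipschitz, with $C$ universal. For $r=2C\epsilon$ and $\epsilon$ small it is a contraction of this ball. Its fixed point is smooth by elliptic regularity, and it defines a harmonic metric $H$ for $\Phi_{t,\delta,q}$.

The gauge transformation $e^{wZ/2}e^{yN}$ preserves $B$ and is an isometry from $H$ to $H_t$. By the formulas of Section \ref{sec:slice}, it sends the flat connection of $\Phi_{t,\delta,q}$ to a connection $D$ on $E_t$ with $\|D-D_t\|_t\leq C'\epsilon$, where $C'$ is universal. We conclude by Theorem \ref{thm:ball}. The last assertion follows from \eqref{eq:lower}.
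\end{proof}

\section{Representations that are not Anosov.}\label{sec:counter}

The idea is that for large $q$ the one-form $t^2/q$ acts as Barbot's parameter $\delta$, along a curve which is very short for $\rho_{0,0,q}$. We detect the failure of the Anosov property by a sign, which comes from one of the invariants of \cite{GW10}.

\begin{lem}\label{lem:sign}
If $\rho:\Gamma_g\to\SL(3,\R)$ is Anosov and $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ of largest and smallest modulus have the same sign.
\end{lem}

\begin{proof}
The limit map to $\mathbb{RP}^2$, evaluated at the forward endpoint of geodesics, defines a real line bundle on $T^1S_g$. The two signs are its monodromies along the closed orbits of $\gamma$ and $\gamma^{-1}$. These orbits are exchanged by $v\mapsto-v$, which is isotopic to the identity.
\end{proof}

\begin{lem}\label{lem:period}
Let $g\geq3$ and $t\neq0$. There is $q\in H^0(\calK^2)$ and an annulus in $X$, with coordinate $z\in\C/\ell\mathbb Z$, on which $q=-dz^2$, such that the curve $\gamma=\{\mathrm{Im}\,z=0\}$ bounds a one-holed torus and $\int_\gamma t^2/q\neq0$.
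\end{lem}

\begin{proof}
The Jenkins--Strebel theorem \cite[\S21]{Str84} gives $q$ satisfying all the conditions except perhaps the last. For small $q'$, rescale $q+q'$ by a complex constant so that its square root has the same period on $\gamma$ as that of $q$. A primitive of this square root gives a new coordinate $z$, so these conditions persist.

Suppose that $\int_\gamma t^2/(q+q')=0$ for all small $q'$. Differentiating in $q'$, we get $\int_\gamma ft^2/q=0$ for every polynomial $f$ in the functions $q'/q$. Since $\calK^2$ is very ample, these functions embed $X\setminus\{q=0\}$ as a closed affine curve. Both sides of $\gamma$ contain zeros of $q$, by the Gauss--Bonnet formula. So by Runge's theorem the polynomials $f$ approximate every function holomorphic near $\gamma$. All the Fourier coefficients of $t^2/q$ on $\gamma$ then vanish, which contradicts $t\neq0$.
\end{proof}

We use the following case of Mochizuki's asymptotic decoupling estimates \cite[Section 2]{Moc16}. Consider a rank $3$ harmonic bundle on a fixed disk, such that the three eigenvalues of $\Phi(\partial_z)$ stay within $R/100$ of $iR$, $0$ and $-iR$ respectively, with $R\geq1$. Then on any smaller disk the eigenprojections $\pi_j$ satisfy
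\begin{equation}\label{eq:decoupling}
|\pi_j-\pi_j^*|+|\nabla\pi_j|\leq Ce^{-cR},
\end{equation}
where $c,C>0$ depend only on the disks.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $q$ and $\gamma$ as in Lemma \ref{lem:period}, and rescale $t$ so that $\int_\gamma t^2/q=1$. The characteristic polynomial of $\Phi_{Rt,0,R^2q}$ is $\lambda^3-R^2q\lambda-R^2t^2$. Near $\gamma$ its roots are
$$\lambda_0=-\frac{t^2}q+O(R^{-1}),\qquad\lambda_\pm=\pm iR\,dz+\frac{t^2}{2q}+O(R^{-1}).$$
By \eqref{eq:decoupling}, the flat connection differs by $O(Re^{-cR})$ from
$$\sum_j\left(\pi_j\circ\nabla\circ\pi_j+2\re(\lambda_j)\pi_j\right).$$
The forms $\re(\lambda_j)$ are bounded in the direction of $\gamma$. So along $\gamma$ both connections stay at bounded distance from the unitary connection $\nabla$, and the difference of their holonomies tends to zero.

The eigenlines of $\Phi$ are pairwise $B$-orthogonal, so $\pi_j\circ\nabla$ preserves the non-degenerate restriction of $B$ to the $j$-th one. Its holonomy along $\gamma$ is the monodromy $\varepsilon_j=\pm1$ of a $B$-unit eigenvector. Hence the eigenvalues of the holonomy of the flat connection converge to
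$$\varepsilon_0e^{2},\qquad\varepsilon_+e^{-1},\qquad\varepsilon_-e^{-1}.$$

For large $R$, the signs do not change when $t$ is scaled down to $0$. For $t=0$ we have $\varepsilon_0=1$, and by the same argument $\varepsilon_++\varepsilon_-$ is the limit of the traces of $\gamma$ in a family of Fuchsian representations into $\SL(2,\R)$. These traces are less than $-2$, because $\gamma$ is the commutator of two hyperbolic elements with crossing axes. So $\varepsilon_\pm=-1$, and the limiting eigenvalues are $e^2,-e^{-1},-e^{-1}$. By Lemma \ref{lem:sign} the representation is not Anosov for large $R$.
\end{proof}

\section{Disjointness of the slices.}\label{sec:disjoint}

We use a maximum principle for a function of two points. This strategy was used to prove uniqueness of maximal surfaces in \cite{BS10,CTT19}.

\begin{proof}[Proof of Theorem \ref{thm:disjoint}]
Suppose that $\rho$ comes from the cyclic slices over both $X$ and $X'$, and denote with a prime the objects attached to $X'$. The two fields of conics are crossing. Define the $\Gamma_g$-invariant function
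$$\psi(x,x')=\tr\left(F_x^{-1}F'_{x'}\right).$$

Let $x_n\to x$, $x_n'\to x'$ and $\gamma_n\to\infty$. As $\rho$ is Anosov, a subsequence of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ converges to a rank one matrix $s\otimes\sigma$. Then
$$\|\rho(\gamma_n)\|^{-2}\,\psi(x_n,\gamma_n^{-1}x_n')\longrightarrow F'_{x'}(s)\,F_x^{-1}(\sigma).$$
This limit is positive, by Lemmas \ref{lem:limits} and \ref{lem:strict} applied to each field. So $\psi$ tends to $+\infty$ at infinity in $(\widetilde X\times\widetilde X')/\Gamma_g$, and $m(x)=\min_{x'}\psi(x,x')$ is a continuous function on $X$.

\medskip

Fix $(x,x')$ and orthonormal bases adapted to $\calP_x\oplus\calL_x$ and $\calP'_{x'}\oplus\calL'_{x'}$. Write the identity of $\R^3$, from the first basis to the second, as a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We can choose the bases so that $a=\diag(\alpha_1,\alpha_2)$ with $\alpha_1\geq\alpha_2\geq0$. Lemma \ref{lem:derivatives} gives
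\begin{align*}
\partial_v\psi&=2\tr\big(V(v)(a^Ta-c^Tc)\big),&\Delta_x\psi&=8(\alpha_1^2+\alpha_2^2-|c|^2),\\
\partial_{v'}\psi&=-2\tr\big(V'(v')(aa^T-bb^T)\big),&\Delta_{x'}\psi&=8(\alpha_1^2+\alpha_2^2-|b|^2),\\
\partial_v\partial_{v'}\psi&=-4\tr\big(V(v)a^TV'(v')a\big).
\end{align*}
Let $(v_1,v_2)$ and $(v_1',v_2')$ be the orthonormal bases that $V$ and $V'$ send to $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\sum_i\partial_{v_i}\partial_{v_i'}\psi=-4(\alpha_1+\alpha_2)^2$, so
\begin{equation}\label{eq:Hess}
\sum_{i=1}^2\mathrm{Hess}\,\psi\,(v_i+v_i',v_i+v_i')=8\left((\alpha_1-\alpha_2)^2-|b|^2-|c|^2\right).
\end{equation}

Suppose that $\psi(x,x')=m(x)$. Then $aa^T-bb^T$ is scalar, so
$$|b|^2=\alpha_1^2-\alpha_2^2\geq(\alpha_1-\alpha_2)^2,$$
and \eqref{eq:Hess} is at most $-8|c|^2$. Identify neighborhoods of $x$ and $x'$ by the normal coordinates attached to our bases. The restriction of $\psi$ to the graph of this identification touches $m$ from above at $x$, and its Laplacian at $x$ is \eqref{eq:Hess}. So $m$ is superharmonic in the barrier sense on the compact surface $X$. By Calabi's maximum principle \cite{Cal58} it is constant.

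\medskip

Hence for each $x$ there is $x'$ such that $(x,x')$ is a global minimum of $\psi$. There \eqref{eq:Hess} is non-negative, so $c=0$. As $\partial_v\psi=0$ we get $\alpha_1=\alpha_2=\alpha$, and then $b=0$ and $|d|=\alpha^{-2}$. In particular $H_x\in\calH'_{x'}$, so $x'=\phi(x)$ for the smooth equivariant map $\phi=p'\circ H$. Since $2\alpha^2+\alpha^{-4}=m$, the continuous function $\alpha$ is constant.

Now $F'_{\phi(x)}-\alpha^2F_x$ is a constant multiple of the square of a linear form with kernel $\calP_x$. So its derivative vanishes on $\calP_x$. By Lemma \ref{lem:derivatives} this reads $V'(\mathrm d\phi(v))=V(v)$ in our bases. Therefore $\phi$ is an equivariant isometry, and $X=X'$ in Teichm\"uller space.

The two Higgs bundles are then isomorphic by the non-Abelian Hodge correspondence. We recover $\calK^{1/2}$ as the maximal destabilizing subbundle of $\calE$, and $t^2$ as $\det\Phi$.
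\end{proof}

\section{The case of \texorpdfstring{$E_8$}{E8}.}\label{sec:E8}

The proof in \cite{BDL26} uses nested cones in a linear representation where the Higgs bundle is $3$-cyclic of a special form. Such a representation is not available for $E_8$. We use cones of this kind only for $\mathfrak{so}(8,\C)$, and we show that a moving frame brings a generic trajectory in the flag manifold of $E_8$ into that of $\mathfrak{so}(8,\C)$.

\subsection{Parallel transport along geodesics.}

Let $\g$ be of type $E_8$, with adjoint $*$ defined by a compact form. Let $(\mathbf e,\mathbf h,\mathbf f=\mathbf e^*)$ be the $\mathfrak{sl}_2$-triple of the highest root, and normalize the norm by $|\mathbf e|=1$, so that $|\mathbf h|^2=2$. The element $\mathbf h$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. We denote by $\SU(2)$ the compact group of the triple and by $K'$ its compact centralizer, of type $E_7$. Let $P$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$. We identify $N^-=\exp(\g_{<0})$ with its Lie algebra and with the open cell of $G/P$.

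A Higgs bundle in the restricted Slodowy slice has its structure group reduced to the centralizer of $\mathbf h$. Its Higgs field is $\tau+r$, where $\tau$ has values in $\g_{-2}$ and never vanishes, and $r$ has values in $\g_1$. The element $\exp(2\pi i\mathbf h/3)$ multiplies the Higgs field by a root of unity. It therefore acts on the space of harmonic metrics, which is non-positively curved, and has a fixed point. We use this harmonic metric, for which the grading is orthogonal and parallel.

\medskip

We recall the maximum principle of \cite{BD25,BDL26}, in a form that needs no linear representation. Since $\langle[r,r^*],\mathbf h\rangle=|r|^2$, we have $|[r,r^*]|^2\geq|r|^4/2$. In a local coordinate Hitchin's equation then gives
$$(\log|\tau|^2)_{z\bar z}=2|\tau|^2-|r|^2,\qquad(\log|r|^2)_{z\bar z}\geq\tfrac12|r|^2-|\tau|^2.$$
By the strong maximum principle for $\log(|r|^2/|\tau|^2)$, either $|r|^2<2|\tau|^2$ everywhere or equality holds everywhere. In the second case the metric $|\tau|^2$ would be flat, which is impossible.

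Along a unit speed geodesic of this metric, there is a $\nabla$-parallel unitary frame in which $\tau=\mathbf f$. Conjugate by an element of $\SU(2)$ sending $-(\mathbf e+\mathbf f)$ to $\mathbf h$. Parallel transport for the flat connection then solves
\begin{equation}\label{eq:transport}
\dot g=(\mathbf h+R)g,\qquad R\in\mm=\{z+z^*\mid z\in\g_{-1}\},\quad|R|\leq\kappa,
\end{equation}
where $\kappa<2$ does not depend on the geodesic.

\subsection{A trapping region.}

Fix $\eta>0$, small in terms of $\kappa$. A \emph{control} is a piecewise smooth path $Y=\mathbf h+R+A+E$ in $\g$ with $R\in\mm$, $|R|\leq\kappa$, $A\in\mathrm{Lie}(K')$ and $|E|\leq\eta$. Its trajectories are the forward orbits in $G/P$ of the solution of $\dot g=Yg$, $g(0)=1$.

\begin{lem}\label{lem:trap}
There is an open ball $\mathcal B\subset N^-$ centered at the identity such that all trajectories starting in $\mathcal B$, for all controls, stay in a fixed compact subset of $N^-$.
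\end{lem}

\begin{proof}
Let $\dd\simeq\mathfrak{so}(8,\C)$ be the subalgebra of a root subsystem of type $D_4$ containing the highest root. Consider first controls with values in $\dd$. Decompose $\C^8=W_1\oplus W_0\oplus W_{-1}$ under $\mathbf h$, and let $Q(s)=|s_1|^2-|s_0|^2-|s_{-1}|^2$. On $\dd$ we have $|R|^2=\frac12\tr(R^2)$, so the block $W_0\to W_{-1}$ of $R$ has norm at most $\kappa/\sqrt2$. If $\dot s=Ys$ and $s\neq0$, then at a time where $Q(s)=0$,
$$\tfrac12\tfrac{d}{du}Q(s)\geq|s_0|^2+2|s_{-1}|^2-\sqrt2\kappa|s_0||s_{-1}|-C\eta|s|^2>0,$$
because $\kappa<2$ and $\eta$ is small. So the set $U_0$ of isotropic planes on which $Q\geq0$ is forward invariant. It is a compact neighborhood of $W_1$ in the open cell $N^-_\dd=\exp(\dd_{<0})$. Choose $\mathcal B$ with $\mathcal B\cap N_\dd^-\subset U_0$.

\medskip

The action of $\SU(2)\cdot K'$ on $\mm$ is the isotropy representation of the symmetric space of $E_{8(-24)}$, and $\mm\cap\dd$ corresponds to that of $\SO(4,4)$. Both have rank $4$. So $\mm\cap\dd$ contains a maximal abelian subspace $\mathfrak a$ of $\mm$.

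Let $n=\exp(z+z')$, with $z\in\g_{-1}$ and $z'\in\g_{-2}$, be a trajectory of a general control $Y$ starting in $\mathcal B$. Consider it on a compact time interval during which it stays in $N^-$. The singular elements of $\mm$ form a finite union of submanifolds of codimension at least $2$. So after an arbitrarily small change of the starting point, $z+z^*$ is regular at all times. There is then a piecewise smooth path in $\SU(2)\times K'$ conjugating $z+z^*$ into $\mathfrak a$. As $\SU(2)$ preserves $\dd$, we obtain a path $k$ in $K'$ such that $n_0=k^{-1}nk$ lies in $N_\dd^-$.

The path $n_0$ is a trajectory of the control $Y'=\Ad(k^{-1})Y-k^{-1}\dot k$, that is
$$n_0^{-1}\dot n_0=\left(\Ad(n_0^{-1})Y'\right)_{<0}.$$
The orthogonal projection onto $\dd$ commutes with $\Ad(n_0)$ and with the grading, and it sends controls to controls. So $n_0$ is also a trajectory of a control with values in $\dd$, and it stays in $U_0$. Hence $n$ stays in the compact set $K'\cdot U_0$. By continuity the same holds for the original starting point, and that trajectory never leaves $N^-$.
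\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
Let $\mathcal U$ be the union of all trajectories starting in $\mathcal B$. It is a bounded connected open subset of the complex vector space $N^-$, forward invariant under all controls.

Let $g$ be the time one map of an equation \eqref{eq:transport}. For $\xi$ in a fixed neighborhood of $0$ in $\g$, the element $\exp(\xi)g$ is the time one map of the control $u\mapsto\xi+\Ad(e^{u\xi})(\mathbf h+R)$. So $g\,\mathcal U$ stays at a uniform positive distance from the complement of $\mathcal U$. By the Earle--Hamilton theorem \cite{EH70}, such holomorphic self-maps of $\mathcal U$ have a fixed point and contract the infinitesimal Carath\'eodory metric by a uniform factor $e^{-c}<1$. Shorter time maps do not expand this metric.

Hence the holonomy along a closed geodesic of length $\ell\geq1$ has a fixed point in $G/P$ at which its derivative has spectral radius at most $e^{-c(\ell-1)}$. The simple root defining $P$ is therefore at least $c(\ell-1)$ on the Jordan projection of this holonomy. For a hyperbolic group, such a linear lower bound implies the $P$-Anosov property \cite[Corollary 6.6]{KP22}.
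\end{proof}

\end{document}
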